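\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S^{\mathbb T}}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Tropical characteristic numbers in arbitrary genus]{Characteristic numbers of the tropical projective plane in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

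\begin{abstract}
The characteristic numbers of $\CC P^2$ count the curves of degree $d$ and genus $g$ that contain given points and are tangent to given curves. Bertrand, Brugall\'e and Mikhalkin computed them tropically for $g=0$. We prove a Correspondence Theorem for every genus and every toric surface: the number of algebraic solutions with a given tropicalization is an explicit tangency multiplicity times a weight that does not depend on the constraints.

In genus $1$ all weights are explicit, so the problem becomes combinatorial. In arbitrary genus we solve the lifting problem, and compute the weight, for trivalent superabundant plane curves that satisfy a linear independence condition. The criterion consists of an extension of Speyer's well-spacedness and a parity condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The characteristic numbers of plane cubics and quartics go back to Maillard and Zeuthen; modern proofs are due to Aluffi \cite{Al} and Vakil \cite{Va1}, among others. Those of smooth quintics have recently been announced in \cite{Qu}. Formulas valid in all degrees were found by Pandharipande \cite{Pa} in genus $0$, by Vakil \cite{Va2} in genus $1$, and by Graber, Kock and Pandharipande \cite{GKP} in genus $2$.

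Here is the problem. Choose $k$ general points in $\CC P^2$ and $3d+g-1-k$ general curves of degrees $d_1,d_2,\dots$. The characteristic number $N_{d,g}(k;d_1,\dots,d_{3d+g-1-k})$ is the number of irreducible curves of degree $d$ and geometric genus $g$ through the points and tangent to the curves. Bertrand, Brugall\'e and Mikhalkin \cite[Theorem 3.8]{BBM} proved that for $g=0$ it is a weighted count of tropical curves. They singled out superabundancy as the obstacle in positive genus. A cycle of a tropical solution may, for instance, be mapped to a segment, and then the tropical curve has too many deformations and need not lift. They announced a computation in genus $1$, which to our knowledge has not appeared.

\medskip
We prove three results. The first is a Correspondence Theorem in every genus (Theorem \ref{corres}). It counts actual curves, with no virtual contributions. The number of solutions whose tropicalization is $f$ equals
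$$\mu(f)=\omega(f)\cdot|\det|\cdot\prod_Q w_Q .$$
The determinant and the factors $w_Q$, one for each constraint, are combinatorial. They extend those of \cite{BBM} to vertices of any valency and genus. The weight $\omega(f)\ge0$ is defined algebraically, but depends only on $f$.

The second result (Theorem \ref{lifting}) computes weights of superabundant curves of any genus. Superabundancy is measured by a lattice of \emph{stresses}. We show that a trivalent curve without contracted edges lifts only if each non-zero stress satisfies a well-spacedness condition and a parity condition. Under a linear independence hypothesis, which we call \emph{regularity}, these conditions are also sufficient and $\mu(f)$ is given by a single determinant. Stresses need not come from cycles mapped to segments, and the parity condition cannot be left out (Example \ref{theta}).

Third, we list all weights in genus $1$ (Theorem \ref{genus1}). Together with the first result, this expresses every number $N_{d,1}$ as a positive combinatorial count of tropical curves.

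\medskip
Correspondence theorems began with Mikhalkin \cite{Mi1}. For non-superabundant curves, lifting and multiplicities are well understood \cite{Ty,CFPU,MR}. Well-spacedness in genus $1$ is due to Speyer \cite{Sp}, and was completed by Nishinou \cite{Ni} and by Ranganathan, Santos-Parker and Wise \cite{RSW}. Cela and Koyama \cite{CK} proved a genus $1$ correspondence theorem for incidence conditions in any dimension, and Koyama \cite{Ko} lists tangency conditions as a further direction. Thus the genus $1$ lifting analysis is essentially known. We rederive it in the form we need, and what is new there is the count with tangencies. In higher genus, Katz \cite{Ka} gave necessary conditions for cycles lying in a hyperplane, and Jensen and Ranganathan \cite{JR} gave sufficient conditions for chains of cycles.

Our weight is a valuative form of the usual multiplicity of a tropical variety \cite{ST,BPR}. Deriving a correspondence from a tropicalized moduli space is the method of \cite{Gr}. The conservation law behind Theorem \ref{lifting} is a form of Weil reciprocity, which appears as the Menelaus condition in \cite{Mi2}.

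\medskip
The paper is organized as follows. Section \ref{sec:curves} defines the weights, and Section \ref{sec:tang} states the Correspondence Theorem. Section \ref{sec:practical} states the formulas for the weights and gives examples. Section \ref{sec:limits} contains two lemmas on tropical limits. The Correspondence Theorem is proved in Section \ref{sec:proof}, and the formulas in Section \ref{sec:periods}.

\medskip
We do not obtain a combinatorial formula for every weight. For $g\ge2$, the main cases left open are curves with contracted edges, with vertices of higher valency or positive genus, or that are not regular. Theorem \ref{corres} includes these curves, but our explicit terms alone give only a lower bound for $N_{d,g}$. Example \ref{nonreg} shows that the lifting criterion is false without regularity. We do not discuss floor diagrams.

\section{Tropical curves and morphisms}\label{sec:curves}

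Fix $g\ge0$ and a \emph{degree} $\Delta=(\nu_1,\dots,\nu_s)$, that is, a sequence of non-zero vectors of $\ZZ^2$ that span $\RR^2$ and add up to $0$. Put $n=s+g-1$. The degree $\Delta_d$ consists of $d$ copies of each of $(1,0)$, $(0,1)$ and $(-1,-1)$. We use valuations, so our signs are opposite to those of \cite{BBM}.

\subsection{Tropical morphisms}
A \emph{tropical curve} $\Gamma$ is a connected metric graph with $s$ labelled ends and integers $g_v\ge0$ at its vertices, such that $b_1(\Gamma)+\sum g_v=g$. If $n_v$ is the valency of $v$, we require
$$\chi_v=2g_v-2+n_v>0 .$$
We write $E$ for the set of bounded edges and $\ell=(\ell_e)_{e\in E}$ for their lengths.

A \emph{tropical morphism} $f:\Gamma\to\RR^2$ is a continuous map with a constant outgoing slope $\nu_h\in\ZZ^2$ along each half-edge $h$. The slopes add up to $0$ at each vertex, and the $i$-th end has slope $\nu_i$. The lattice length of the slope of an edge $e$ is its weight $w_e$, and $e$ is \emph{contracted} if $w_e=0$. By the maximum principle, $\Gamma$ determines $f$ up to translation. Automorphisms of $f$ preserve the labels and the genera.

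\begin{defi}
Let $G_f\subset\RR$ be the group generated by the lengths $\ell_e$ and the coordinates of the points $f(v)$. The morphism $f$ is \emph{maximal} if $G_f$, and its subgroup generated by these coordinates alone, both have rank $n$.
\end{defi}

Applying to all lengths and coordinates a homomorphism $\rho:G_f\to\RR$ close to the inclusion $\rho_0$, we get a morphism $f_\rho$ of the same combinatorial type. So a maximal morphism is a very general point of an $n$-dimensional rational cone of morphisms, and $G_f$ is the lattice of integer linear forms on this cone.

\subsection{Weights}
Let $T=(\CC^*)^2$, with coordinates $x,y$. A \emph{map of degree $\Delta$} consists of a smooth connected projective curve $C$ of genus $g$, distinct points $p_1,\dots,p_s$, and a morphism $\phi:C\setminus\{p_i\}\to T$ such that $(x,y)$ has orders $\nu_i$ at $p_i$. Let $M$ be the moduli space of those maps that are immersions and are birational onto their image.

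The logarithmic normal bundle of such a map is $\omega_C(\sum p_i)$, which has no $H^1$. Hence $M$ is a smooth variety of pure dimension $n$, possibly empty. We also use the standard fact that a family of distinct birational maps has dimension at most $n$, and that in case of equality its general member is an immersion (see \cite[Section 2]{CH}).

Let $M^{an}$ be the Berkovich space of $M$ over the trivially valued field $\CC$. A point $\xi\in M^{an}$ is a map defined over a valued field. Its \emph{tropicalization} is the restriction of $\val\circ\phi$ to the skeleton of the stable model \cite{BPR}. If this is $f$, and $G_\xi$ is the value group of $\xi$, then $G_f\subset\QQ G_\xi$.

Abhyankar's inequality gives $\rk G_\xi\le n$. If $f$ is maximal, equality holds. Then $\xi$ is a valuation of the function field of a component of $M$, with $G_\xi\simeq\ZZ^n$ and residue field $\CC$. For commensurable lattices we write $[A:B]=[A:A\cap B]/[B:A\cap B]$.

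\begin{defi}
The \emph{weight} of a maximal morphism $f$ is
$$\omega(f)=\sum_\xi\,[G_\xi:G_f],$$
the sum being over all $\xi\in M^{an}$ with tropicalization $f$.
\end{defi}

The sum is finite by Lemma \ref{chart}.

\section{Tangencies}\label{sec:tang}

\subsection{Pretangencies and generic configurations}
Let $\cP$ be a set of $k$ points of $\RR^2$. Let $\cL$ be a set of $n-k$ non-singular tropical plane curves, that is, curves dual to subdivisions of lattice polygons into triangles of area $\frac12$. The elements $Q$ of $\cP\cup\cL$ are the \emph{constraints}. A point is regarded as its own vertex.

Following \cite{BBM}, we call $f$ \emph{pretangent} to $L\in\cL$ if a vertex of $\Gamma$ is mapped to $L$, or a vertex of $L$ lies on $f(\Gamma)$. We say that $f$ \emph{matches} $Q$ if it passes through the point $Q$, or is pretangent to the curve $Q$.

Let $G_0\subset\RR$ be the $\QQ$-span of the coordinates of all differences of two vertices of the same constraint. Choose one vertex $b_Q$ in each constraint. The configuration is \emph{generic} if the $2n$ coordinates of the points $b_Q$ are $\QQ$-linearly independent modulo $G_0$. Very general translates of any constraints are generic.

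A \emph{contact line} of $f$ with $Q$ is a line of rational slope that contains a vertex of $Q$ and the image of a vertex of $\Gamma$. We write it as
$$\det(u_Q,\cdot)=c_Q,$$
with $u_Q\in\ZZ^2$ primitive. The number $c_Q$ is an integer combination of coordinates of a point $f(v)$.

\begin{lemma}\label{generic}
Suppose that $f$ matches all constraints of a generic configuration and that $\rk G_f\le n$. Then $f$ is maximal, it has exactly one contact line with each constraint, and the numbers $c_Q$ form a basis of $\QQ G_f$. In particular no vertex of $\Gamma$ is mapped to a vertex of a constraint.
\end{lemma}

\begin{proof}
Since $f$ matches $Q$, a contact line exists; choose one. We have $c_Q\equiv\det(u_Q,b_Q)$ modulo $G_0$. So the $c_Q$ are independent, they form a basis, and $f$ is maximal.

Let $\det(u,\cdot)=c$ be any contact line with $Q$, and expand $c$ in this basis. Reduction modulo $G_0$ shows that $c=rc_Q$ and $u=ru_Q$ for some $r\in\QQ$. Thus it is the same line.
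\end{proof}

\subsection{Correspondence}
Let $\cS(\cP,\cL)$ be the set of maximal morphisms that match all constraints. Let $f$ be one of them. For a vertex $b$ of a constraint, let $w_b$ be the sum of the weights of the edges and ends of $\Gamma$ whose image contains $b$. This defines $w_Q$ when $Q$ is a point. For $L\in\cL$ put
\begin{equation}\label{wL}
w_L=\sum_{b\text{ vertex of }L}w_b+\sum_{f(v)\in L}\chi_v-e_L ,
\end{equation}
where $e_L$ is the number of ends of $\Gamma$ whose image shares a half-line with $L$.

\begin{defi}
The \emph{multiplicity} of $f\in\cS(\cP,\cL)$ is
$$\mu(f)=\omega(f)\cdot\Big[G_f:\bigoplus_Q\ZZ c_Q\Big]\cdot\prod_Q w_Q .$$
\end{defi}

Let $K=\CC((t^\RR))$ be the field of Hahn series. A \emph{lift} of a constraint $Q$ is a point or a curve $\tilde Q\subset T_K$ with tropicalization $Q$. Choose a smooth complete toric surface whose fan contains the directions of $\Delta$ and of the ends of all $L\in\cL$. We take the closure of $\tilde L$ in this surface; it is smooth and transverse to the toric boundary.

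A map $\phi$ is \emph{tangent} to $\tilde L$ if $\phi^{-1}(\tilde L)\subset C$ is not a reduced finite scheme. Away from the maps with image $\tilde L$, the discriminant of this scheme defines a divisor $\mathrm{Tan}_L$ on $M_K$. Passing through a point is also a divisorial condition. A \emph{solution} is a point of $M(K)$ that satisfies all $n$ conditions, and it is counted with the intersection multiplicity of the $n$ divisors.

\begin{thm}[Correspondence Theorem]\label{corres}
Let $g$ and $\Delta$ be arbitrary, let $(\cP,\cL)$ be generic, and choose any lifts of the constraints. There are finitely many solutions, and their tropicalizations lie in $\cS(\cP,\cL)$. Each $f\in\cS(\cP,\cL)$ is the tropicalization of exactly $\mu(f)$ solutions.
\end{thm}

\begin{cor}\label{plane}
If $\Delta=\Delta_d$ and the curves of $\cL$ are non-singular of degrees $d_i$, then
$$N_{d,g}(k;d_1,\dots,d_{3d+g-1-k})=\frac1{(d!)^3}\sum_{f\in\cS(\cP,\cL)}\mu(f).$$
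\end{cor}

\begin{proof}
The lifts are Zariski dense in the space of configurations, so we may take them general. By Kleiman transversality the classical solutions are then immersed, transverse to the coordinate triangle, and of multiplicity one. Each has $(d!)^3$ labellings.
\end{proof}

For $g=0$, maximal morphisms are trivalent and have weight $1$. The index above is then the determinant of \cite[Definition 3.6]{BBM}, and Corollary \ref{plane} is their formula, written with labelled ends.

\section{Practical computation of multiplicities}\label{sec:practical}

\subsection{Stresses and well-spacedness}
An element $\lambda\in H_1(\Gamma,\ZZ^2)$ is a family of vectors $\lambda_h\in\ZZ^2$ that vanish on the ends, are opposite on the two halves of an edge, and add up to $0$ at each vertex. Put
$$A(\lambda)=\big(\det(\lambda_h,\nu_h)\big)_{e\in E}\in\ZZ^E,$$
where $h$ is either half of $e$, and let $R\subset\ZZ^E$ be the image of $A$. The cycles of $\Gamma$ close up in $\RR^2$ precisely when $\langle R,\ell\rangle=0$. A \emph{stress} is an element of the kernel of $A$, and $f$ is superabundant if it has a non-zero stress.

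We call $f$ \emph{plain} if all its vertices are trivalent of genus $0$ and no edge is contracted. Assume in this subsection that $f$ is plain. A vertex is \emph{flat} if its three slopes are parallel. Two vertices are \emph{twins} if they have the same image and the same three slopes.

A stress has the form $\lambda_h=\tau_e\nu_h$, with $\tau_e\in\QQ$ and $\tau_e=0$ on the ends. It \emph{jumps} at $v$ if $\tau$ is not constant on the three edges at $v$. This can happen only at a flat vertex, and a non-zero stress jumps somewhere. At a non-flat vertex, let $\tau_v$ be the common value and $m_v=|\det(\nu_h,\nu_{h'})|$ the usual multiplicity. Then $\tau_vm_v\in\ZZ$, and we call $\lambda$ \emph{even} if
$$\varepsilon(\lambda)=\sum_{v\text{ non-flat}}\tau_vm_v\equiv0\pmod 2 .$$

An \emph{escape path} is an embedded path that starts at a flat vertex, ends at a non-flat vertex, and contains no other non-flat vertex. We identify it with the indicator vector of its edges in $\ZZ^E$.

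\begin{defi}
The \emph{critical paths} of a non-zero stress $\lambda$ are the shortest among all escape paths that start at a vertex where $\lambda$ jumps. The morphism $f$ is \emph{well-spaced} if every non-zero stress has at least two critical paths.
\end{defi}

Consider now the critical paths of all stresses together. For each length $r$ that occurs, choose one critical path $P_r$ of this length. The \emph{ties} of $f$ are the vectors $P-P_r$, where $P$ is any other critical path of length $r$. Let $R^+\subset\ZZ^E$ be generated by $R$ and the ties.

\begin{defi}
The morphism $f$ is \emph{regular} if its ties are linearly independent modulo $\QQ R$.
\end{defi}

A morphism without stresses is regular. Here is a more useful sufficient condition.

\begin{lemma}\label{slide}
If no two critical paths start at the same vertex, then $f$ is regular.
\end{lemma}

\begin{proof}
At a flat vertex $v$ write $\nu_h=\alpha_hu$. Sliding $v$ along $u$ changes the adjacent lengths at the rates $-1/\alpha_h$. This vector $\zeta_v\in\QQ^E$ annihilates $R$.

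Let $P_v$ be the critical path that starts at $v$; it is a shortest escape path from $v$. We have $\langle P_v,\zeta_v\rangle\ne0$. If $\langle P_v,\zeta_{v'}\rangle\neq0$ for another starting vertex $v'$, then $P_v$ passes through $v'$ and is longer than $P_{v'}$. So the matrix $\langle P_v,\zeta_{v'}\rangle$ is triangular and invertible, and the critical paths themselves are independent modulo $\QQ R$.
\end{proof}

\begin{thm}\label{lifting}
Let $f$ be a plain morphism of any genus.
\begin{enumerate}
\item If $f$ is the tropicalization of a map of degree $\Delta$, then $f$ is well-spaced and all its stresses are even.
\item If $f$ is regular, the converse holds.
\item Suppose that $f$ is regular, maximal and well-spaced, that its stresses are even, and that some non-flat vertex has no twin. Then
$$\omega(f)=\frac{|\tors(\ZZ^E/R^+)|}{|\Aut(f)|}.$$
\end{enumerate}
\end{thm}

The hypothesis on twins serves only to exclude multiple covers. In case (3), the proof shows that $G_f$ is the quotient of $\ZZ^2\oplus\ZZ^E$ by the saturation of $R^+$. Hence
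\begin{equation}\label{onedet}
\mu(f)=\frac{|\det\mathsf M_f|}{|\Aut(f)|}\prod_Qw_Q .
\end{equation}
Here the columns of the square matrix $\mathsf M_f$ correspond to the position of a root vertex and to the lengths. Its rows are a basis of $R$, the ties, and the forms $\det(u_Q,f(v_Q))$, where $v_Q$ is a vertex mapped to the contact line with $Q$.

\subsection{Genus one}
Let $g=1$, and suppose that $\Gamma$ has a cycle whose image is a segment. Choose coordinates in which this segment is vertical, and let $\Gamma_0$ be the component of the preimage of its line that contains the cycle. An \emph{exit} is a vertex of $\Gamma_0$ with an adjacent edge or end that leaves $\Gamma_0$. An exit is \emph{nearest} if its distance to the cycle is minimal. Let $\kappa$ be the greatest common divisor of the weights on the cycle.

\begin{thm}\label{genus1}
Let $g=1$. Suppose that $\Delta$ is not the degree of a double cover of a rational curve with three ends; this holds for $\Delta_d$ with $d\ge3$. For a maximal morphism $f$, the number $|\Aut(f)|\,\omega(f)$ is as follows.
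\begin{enumerate}
\item[(a)] If $\Gamma$ is trivalent and the slopes on its cycle span $\RR^2$, it is the index in $\ZZ^2$ of the lattice they generate.
\item[(b)] If the image of the cycle is a segment, $\Gamma$ is trivalent, and there are exactly two nearest exits, it is $\kappa$.
\item[(c)] If the image of the cycle is a segment, and the nearest exit is a $4$-valent vertex off the cycle with three edges leaving $\Gamma_0$, it is $\kappa$.
\item[(d)] If the image of the cycle is a segment, and the cycle contains a $4$-valent exit whose two other edges have horizontal slopes $\pm a$, it is $(|a|-1)\kappa$.
\end{enumerate}
In all other cases it is $0$.
\end{thm}

In case (b) one edge may be contracted.

\subsection{Examples of computations}

\begin{exa}\label{theta}
Let $u_1,u_2,u_3$ be the directions of a tropical line, and let $a>b\ge1$. Map two trivalent vertices to the same point, one with slopes $au_i$ and the other with slopes $bu_i$. Let the two edges of direction $u_i$ meet at a flat vertex after a displacement $h_iu_i$, and continue as an end of weight $a+b$. This gives a $5$-dimensional family of morphisms of genus $2$, whereas $n=4$. No cycle is mapped to a segment.

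The stresses are generated by the one with $\tau=1/a$ at the first vertex and $\tau=-1/b$ at the second. It jumps at the three flat vertices, and $\varepsilon=a-b$. Well-spacedness says that $\min h_i$ is attained at least twice. For a maximal $f$ with $h_1=h_2<h_3$, Theorem \ref{lifting} gives
$$\omega(f)=\begin{cases}b\gcd(a,b)^2&\text{if }a\equiv b\pmod2,\\0&\text{otherwise.}\end{cases}$$
For $(a,b)=(2,1)$ a lift would be a plane cubic of genus $2$. It is the parity condition that rules this out.
\end{exa}

\begin{exa}
Let $f_0$ be a rational tropical solution for $s-1$ of the constraints. Let $e$ be a vertical edge of weight $w$ that joins two non-flat vertices and lies in no contact line. Suppose that the other $g$ constraints are curves crossing $f_0(e)$ along horizontal edges.

Each crossing point, together with its reflection in the midpoint of $f_0(e)$, bounds an interval. Take these $g$ nested intervals from the largest to the smallest. Over the $j$-th one, split one existing edge into two parallel edges of weights $w_j'$ and $w_j''$. The resulting morphism $f$ has genus $g$ and $g$ independent stresses. They are all even, $f$ is well-spaced by symmetry, and it is regular by Lemma \ref{slide}. Formula \eqref{onedet} gives
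$$\mu(f)=\frac{\mu(f_0)}{|\Aut(f)|}\prod_{j=1}^gw_j'w_j''.$$
For $g=1$ the sum over all splittings is $\frac{w(w^2-1)}{12}\mu(f_0)$. For $g=w-1$ it is $w^{w-3}\mu(f_0)$, by the tropical formula for Hurwitz numbers \cite{CJM}. The factor $w^{w-3}$ counts the curves $y+y^{-1}=P(x)$, where $P$ has degree $w$ and prescribed critical values, up to affine changes of $x$.
\end{exa}

\begin{exa}\label{nonreg}
Take $a=b=1$ in Example \ref{theta}, and replace one end by a long edge leading to a non-flat vertex with two ends. The stress is even. Its critical paths come in pairs of parallel edges whose lengths are forced to be equal. So the morphism is well-spaced on an open set of dimension $n+1$, and a general member of this set does not lift. Thus regularity cannot be dropped from Theorem \ref{lifting}(2).
\end{exa}

\section{Tropical limits}\label{sec:limits}

Consider the form $\theta=dx/x+\ii\,dy/y$ on $T$, where $\ii=\sqrt{-1}$. For a map $\phi$ of degree $\Delta$, the form $\phi^*\theta$ has non-zero residues at all $p_i$. So it has $2g-2+s$ zeros, which we call the \emph{polar points}. Let $\gamma_\phi$ be the rational function $(dx/x)/\theta$ on $C$.

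\begin{lemma}\label{polar}
Let $\phi$ be defined over $K$, with tropicalization $f$.
\begin{enumerate}
\item If $z\in C(K)$ retracts to the interior of an edge or end of slope $(a,b)\neq0$, then $\gamma_\phi(z)$ reduces to $a/(a+\ii b)$.
\item The valuations of the images of the polar points form the cycle $\sum_v\chi_vf(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a coordinate on the annulus over an edge of slope $(a,b)$. There $x$ and $y$ are constant multiples of $z^a(1+o(1))$ and $z^b(1+o(1))$, where $o(1)$ has positive valuation. Hence $\theta=(a+\ii b+o(1))\,dz/z$, which gives (1).

Regard $\theta$ as a section of the logarithmic dualizing sheaf of the stable model. Its valuation is a piecewise linear function on $\Gamma$. By the slope formula \cite[Section 2]{KRZ}, the Laplacian of this function is the difference between the retraction of the polar points and $\sum\chi_vv$. The function vanishes on all non-contracted edges and ends. Summing over each component of the union of the vertices and the contracted edges, we get (2).
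\end{proof}

\begin{lemma}\label{chart}
Let $f$ be maximal. Only finitely many $\xi\in M^{an}$ have tropicalization $f$. Each of them has a neighborhood $W$ isomorphic to $\val^{-1}(B)$ in the torus with character lattice $G_\xi$, where $B$ is a neighborhood of $\rho_0$ in $\Hom(G_\xi,\RR)=\Hom(G_f,\RR)$. The only point of $W$ over $\rho_0$ is $\xi$, and every point over $\rho\in B$ has tropicalization $f_\rho$.
\end{lemma}

\begin{proof}
The coordinates of the images of the polar points are rational functions on a generically finite cover of $M$. By Lemma \ref{polar}, an extension of $\xi$ takes $\QQ$-independent values on $n$ of these functions. There are finitely many possibilities for the functions and for the values. Each possibility determines a valuation on a subfield of finite index, and this valuation has finitely many extensions.

Choose rational functions $y_1,\dots,y_n$ on $M$ whose values form a basis of $G_\xi$. They define a map to a torus, \'etale at $\xi$, which sends $\xi$ to the monomial valuation $\eta$. The completed residue fields of $\xi$ and $\eta$ have the same value group and the same residue field $\CC$, so they are equal. By \cite[Theorem 3.4.1]{Be}, an \'etale map with this property is a local isomorphism at $\xi$. Since $\eta$ is the only point over $\rho_0$ and $\val$ is proper, the sets $\val^{-1}(B)$ form a basis of neighborhoods of $\eta$.

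The stable reduction of $\xi$ is a closed point of $\overline{\mathcal M}_{g,s}$, so it is constant near $\xi$. On a finite cover, the lengths and the vertex coordinates are then the valuations of finitely many functions $h$: local equations of the nodes, and the values of $x,y$ on local sections through the components. Some power of each $h$ has the form $c\,y^m(1+\epsilon)$, with $c\in\CC^*$ and $\val\epsilon>0$ at $\xi$. This inequality is an open condition, which proves the last claim after shrinking $B$.
\end{proof}

\section{Proof of the Correspondence Theorem}\label{sec:proof}

\subsection{An equation for the tangency divisor}
For $\phi\in M_K$ let $F_\phi$ be the equation of its image, normalized to have coefficient $1$ at a fixed vertex of the Newton polygon. For $b\in T(K)$, the function $P_b(\phi)=F_\phi(b)$ defines the divisor of curves through $b$.

Let $H$ be an equation of $\tilde L$, and let $\gamma_L$ be the function $(dx/x)/\theta$ on $\tilde L$. By Lemma \ref{polar}, the curve $\tilde L$ has exactly one polar point over each vertex of $L$. Let $H_i$ be a local equation of $\tilde L$ along the open part of the toric divisor containing $\phi(p_i)$, obtained by dividing $H$ by a monomial. Define
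$$V(\phi)=\prod_{z\text{ polar}}H(\phi(z)),\qquad I(\phi)=\prod_{i=1}^sH_i(\phi(p_i)),$$
$$D(\phi)=\prod_{z\in\phi^{-1}(\tilde L)}\big(\gamma_\phi(z)-\gamma_L(\phi(z))\big).$$

\begin{lemma}\label{equation}
If the tropicalization of $\phi$ is not pretangent to $L$, then $\phi$ is not tangent to $\tilde L$, and $\val D(\phi)=0$. Away from the maps with image $\tilde L$, the divisor $\mathrm{Tan}_L$ is the divisor of
$$\Phi_L=\frac{D\,V}{I}\prod_{b\text{ polar on }\tilde L}P_b .$$
\end{lemma}

\begin{proof}
In the absence of pretangency, the two tropical curves meet only at transverse crossings of open edges. So every point of $\phi^{-1}(\tilde L)$ is mapped to $T$, and by Lemma \ref{polar}(1) the functions $\gamma_\phi$ and $\gamma_L$ have different reductions there. This proves the first claim. Each component of $M_K$ is invariant under translations, so it contains such maps. Hence none of our functions vanishes identically on a component.

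Let $Z$ be the preimage of $\tilde L$ in the universal curve. It is finite and flat over the open set under consideration. Let $\partial_C$ and $\partial_L$ be local generators of the logarithmic tangent bundles of $C$ and $\tilde L$, and let $\Omega=(dx/x)\wedge\theta$. On $Z$ we have
\begin{equation}\label{gauss}
\gamma_\phi-\gamma_L=\frac{\Omega(\partial_C,\partial_L)}{\theta(\partial_C)\,\theta(\partial_L)} .
\end{equation}
The form $\Omega(\cdot,\partial_L)$ generates the conormal bundle of $\tilde L$. So the numerator is a unit times $\partial_C(h\circ\phi)$, where $h$ is a local equation of $\tilde L$. In a fiber coordinate $z$ we may take $\partial_C=\partial_z$, except near $p_i=\{z=0\}$, where $\partial_C=z\partial_z$.

Now take norms from $Z$ to $M_K$. The norm of $\partial_z(h\circ\phi)$ is the discriminant, and the factors $z$ contribute $\dv I$. The two factors in the denominator of \eqref{gauss} contribute $\dv V$ and $\sum\dv P_b$. Therefore
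$$\dv D=\mathrm{Tan}_L+\dv I-\dv V-\sum_b\dv P_b .\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{corres}}
By Lemma \ref{equation}, the tropicalization of a solution matches all constraints. Its group has rank at most $n$, so it lies in $\cS(\cP,\cL)$ by Lemma \ref{generic}.

Fix $f\in\cS(\cP,\cL)$ and a point $\xi$ over $f$, and take $W$ and $B$ from Lemma \ref{chart}. For $B$ small, no map in $W_K$ has image $\tilde L$, because no vertex of $\Gamma$ is mapped to a vertex of $L$. Put $\Phi_Q=P_{\tilde Q}$ if $Q$ is a point. The $n$ conditions are then defined on $W_K$ by the analytic functions $\Phi_Q$.

Each incidence between $f$ and $Q$ takes place on the unique contact line. In $f_\rho$, the vertices and edges involved have moved to the parallel line $\det(u_Q,\cdot)=\rho(c_Q)$. So, for $B$ small, $f_\rho$ does not match $Q$ unless $\rho(c_Q)=c_Q$. We claim that at the points of $W_K$ lying over any other $\rho$,
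\begin{equation}\label{corner}
\val\Phi_Q=w_Q\,\min\big(0,\rho(c_Q)-c_Q\big)+(\text{an affine function of }\rho).
\end{equation}
We check that each factor of $\Phi_Q$ has a valuation of this shape, and find the coefficient of the minimum.

The number $\val P_b$ is the value at $\val b$ of the tropical polynomial of $f_\rho(\Gamma)$. This polynomial is a fixed linear function on one unbounded region. On crossing an edge $e$ of direction $u$ adjacent to $v$, it changes by $\pm w_e\det(u,\cdot-f_\rho(v))$. The edges of $f$ that miss $\val b$ thus give affine terms, and the others give the coefficient $w_{\val b}$.

By Lemma \ref{polar}, $\val V=\sum_v\chi_vH^{trop}(f_\rho(v))$. The edges of $L$ have weight $1$, so the coefficient is $\sum_{f(v)\in L}\chi_v$.

The restriction of $H_i$ to its toric divisor is a Laurent polynomial in a primitive character. It has one simple root for each end of $L$ in the direction of $\nu_i$. So the coefficient for $I$ is $e_L$. Finally $\val D=0$. Comparison with \eqref{wL} proves \eqref{corner}.

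Thus the Newton polytope of $\Phi_Q$ at $\rho_0$ is a translate of the segment $[0,w_Qc_Q]$ in $G_\xi\otimes\RR$. If some $w_Q$ vanishes, there is no solution over $\rho_0$. Otherwise the $n$ tropical hypersurfaces are hyperplanes that meet only at $\rho_0$.

We apply Rabinoff's theorem \cite[Theorem 11.7]{Ra}. It says that, over an isolated interior intersection point of the tropical hypersurfaces of $n$ analytic functions, the scheme of common zeros is finite, and its length is the mixed volume of the Newton polytopes at that point. Here this length is
$$\Big[G_\xi:\bigoplus_Q\ZZ\,w_Qc_Q\Big]=[G_\xi:G_f]\,\Big[G_f:\bigoplus_Q\ZZ c_Q\Big]\prod_Qw_Q .$$
The $K$-points of $W_K$ over $\rho_0$ are exactly those that induce $\xi$. Summing over $\xi$ gives $\mu(f)$. We have also seen that every solution is isolated. The solutions form an algebraic set, so there are finitely many. \qed

\section{Periods of degenerating curves}\label{sec:periods}

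\subsection{Local equations}
Let $f$ be a morphism whose vertices have genus $0$ and are trivalent, except for at most one $4$-valent vertex. For each vertex take a sphere with one marked point for each half-edge $h$, and a M\"obius coordinate $z_h$ vanishing at that point. At a trivalent vertex we take the points $0,1,\infty$ and the coordinates $z$, $1-z$, $1/z$. A $4$-valent vertex has a cross-ratio $r$, which varies near some $r_0\ne0,1,\infty$. Gluing by $z_hz_{h'}=q_e$ gives a family of stable pointed curves $C_q$, and $(q,r)$ are coordinates on an orbifold chart of $\overline{\mathcal M}_{g,s}$.

There is a unique $\CC^2$-valued logarithmic differential on $C_q$ whose integral over a small circle $|z_h|=\text{const}$ is $2\pi\ii\,\nu_h$ for all $h$. It depends holomorphically on the parameters. On the part of $C_q$ that belongs to $v$, including the adjacent annuli, it equals $d\log\phi_v$ for a holomorphic map $\phi_v$ to $T$. We choose $\phi_v$ holomorphic in the parameters and, if $v$ is trivalent, equal to $z^{\nu_{h_1}}(1-z)^{\nu_{h_2}}$ at $q=0$. On the annulus of $h$ write
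$$\phi_v=c_h\,z_h^{\nu_h}\exp\Big(\sum_{k\ne0}b_{h,k}z_h^k\Big),\qquad c_h\in T,\quad b_{h,k}\in\CC^2 .$$

On the annulus of $e=\{h,h'\}$, the two maps differ by the constant factor $c_hc_{h'}^{-1}q_e^{\nu_h}$. So they can be rescaled to a global map if and only if
\begin{equation}\label{period}
\Pi_\lambda:=q^{A(\lambda)}\prod_hc_h^{\det(\lambda_h,\cdot)}=1\qquad\text{for all }\lambda\in H_1(\Gamma,\ZZ^2).
\end{equation}
Here $c^{\det(\lambda_h,\cdot)}$ is the value at $c\in T$ of the character $\det(\lambda_h,\cdot)$.

These equations also make sense over a valued field. A point of the chart with $\val q=\ell$ carries a map of degree $\Delta$ exactly when it satisfies \eqref{period}. Indeed, sufficiency follows from the complex case by the analytic Nullstellensatz. Conversely, the winding numbers are constant on each local branch of the locus of curves that carry a map. So such a point satisfies \eqref{period} for some balanced system of integer slopes. These slopes close up for the lengths $\ell$, hence they are those of $f$.

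Below, $o(1)$ denotes a series in which every monomial in $q$ has positive valuation when $\val q=\ell$.

\begin{lemma}\label{count}
Let $f$ be maximal, and suppose that all maps with tropicalization $f$ are birational. Suppose that \eqref{period} has solutions with $\val q=\ell$ in exactly $N$ charts, and that in each of them it is equivalent to
$$q^{A_j}=c_j+o(1),\quad c_j\in\CC^*,\qquad\text{and}\qquad r=r_0+o(1),$$
where the $A_j$ form a basis of a subgroup $R'\subset\ZZ^E$ of rank $|E|+2-n$. (If $\Gamma$ is trivalent, there is one chart and no $r$.) Then
$$\omega(f)=N\,\frac{|\tors(\ZZ^E/R')|}{|\Aut(f)|}.$$
\end{lemma}

\begin{proof}
Add two coordinates for the value of the map at a point of a chosen sphere. For reasons of rank, the saturation of $R'$ is the kernel of $\ZZ^E\oplus\ZZ^2\to G_f$. A monomial change therefore splits the coordinates into $n$ whose valuations form a basis of $G_f$, and others of valuation $0$.

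The first $n$ coordinates generate a complete field with value group $G_f$ and residue field $\CC$. Over this field the reduced equations have $|\tors(\ZZ^E/R')|$ solutions, all simple. By Hensel's lemma, each chart contains this many points $\tilde\xi$ over $f$, each with value group $G_f$. They are birational maps and generic points of families of dimension at least $n$. So they are immersions and define points of $M^{an}$.

A point of a chart includes an identification of the skeleton with $\Gamma$. Since birational maps have no automorphisms, the points $\tilde\xi$ above a given $\xi$ form an $\Aut(f)$-torsor over its completed residue field. All residue fields are $\CC$, so the indices $[G_{\tilde\xi}:G_\xi]$ add up to $|\Aut(f)|$. The number of these points is therefore $|\Aut(f)|\,[G_\xi:G_f]$. It remains to sum over $\xi$.
\end{proof}

\subsection{The period of a stress}

\begin{prop}\label{stress}
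Let $f$ be plain. For each flat vertex $v$ there are a rational linear form $j_v$ on stresses, non-zero exactly when the stress jumps at $v$, and a convergent series
$$a_v=\sum_{P}q^P\big(c_P+O(q)\big),\qquad c_P\in\QQ^*,$$
where $P$ runs over the escape paths from $v$, such that for every stress $\lambda$
$$\Pi_\lambda=(-1)^{\varepsilon(\lambda)}\exp\Big(\sum_{v\text{ flat}}j_v(\lambda)\,a_v\Big).$$
\end{prop}

\begin{proof}
At $q=0$ the three constants $c_h$ at a vertex are $1$, $1$ and $(-1)^{\nu_{h_2}}$. Since $A(\lambda)=0$, we get $\Pi_\lambda(0)=\prod_v(-1)^{\det(\lambda_{h_3},\nu_{h_2})}=(-1)^{\varepsilon(\lambda)}$.

Put $\beta_h=\log(c_h/c_h(0))\in\CC^2$ and
$$S_h=\det(\beta_h,\nu_h)+\sum_{k>0}k\det(b_{h,-k},b_{h,k}).$$
This is essentially the logarithm of the Contou-Carr\`ere symbol of $x$ and $y$. We claim that
\begin{equation}\label{weil}
\sum_{h\text{ at }v}S_h=0\qquad\text{for every vertex }v.
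\end{equation}
Let $\psi=\log\phi_v$, and let a dot denote a derivative with respect to $q$. Then $\dot\psi$ is single-valued, so $\det(\dot\psi,d\psi)$ is a holomorphic form on the pair of pants of $v$. Its residue on the circle of $h$ is
$$\det(\dot\beta_h,\nu_h)-\sum_{k\neq0}k\det(\dot b_{h,k},b_{h,-k})=\dot S_h .$$
By the residue theorem the sum in \eqref{weil} is constant. It vanishes at $q=0$, where $b_{h,-k}=0$ for $k>0$. This proves the claim.

On an edge $e=\{h,h'\}$ we have $b_{h',-k}=q_e^kb_{h,k}$ for all $k$, so the infinite sums in $S_h$ and $S_{h'}$ cancel each other. As $\lambda_h=\tau_e\nu_h$ and $\tau=0$ on the ends, it follows that
$$\log\frac{\Pi_\lambda}{\Pi_\lambda(0)}=\sum_h\det(\lambda_h,\beta_h)=-\sum_v\sum_{h\text{ at }v}\tau_hS_h .$$
By \eqref{weil}, the non-flat vertices contribute $0$.

At a flat vertex write the slopes as $\alpha_1u,\alpha_2u,\alpha_3u$. We have $\sum\alpha_i=\sum\tau_i\alpha_i=\sum S_i=0$. So the contribution of $v$ is $j_va_v$, where
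$$j_v=(\tau_3-\tau_1)\alpha_1,\qquad a_v=S_1/\alpha_1-S_2/\alpha_2 .$$
The form $j_v$ vanishes exactly when $\tau_1=\tau_2=\tau_3$. Renumbering the half-edges multiplies $a_v$ by a non-zero rational number.

To expand $a_v$, choose coordinates in which $u=(0,1)$. Suppose that $q^P=0$ for all escape paths $P$ from $v$. The irreducible component of $C_q$ containing the pants of $v$ is then made of flat vertices with vertical slopes. On this component $d\log x$ has no residues and no periods along the vanishing cycles, so it is zero. The three ratios $S_i/\alpha_i$ are then equal, and $a_v=0$. The squarefree monomials $q^P$ generate a radical ideal, so $a_v$ belongs to it.

None of these monomials divides another. We can therefore find $c_P$ by setting $q_e=0$ for all $e\notin P$. Number the half-edges so that $P$ leaves $v$ through $h_3$. The pants along $P$ now form a rational curve. On it, $d\log x$ has just two poles, at the two remaining half-edges of the last vertex, with integer residues $\pm p\neq0$. Moreover $a_v$ is the difference of the values of $\log x$ at the points $h_1$ and $h_2$. So $a_v$ is $p$ times the logarithm of the cross-ratio of these four points. This cross-ratio is $1\pm q^P(1+O(q))$, and hence $c_P\ne0$.
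\end{proof}

\subsection{Proof of Theorem \ref{lifting}}
By Proposition \ref{stress}, the equation $\Pi_\lambda=1$ has no solution if $\lambda$ is an odd stress. For an even stress it is equivalent to
$$F_\lambda:=\sum_vj_v(\lambda)a_v=0 .$$
When $\val q=\ell$, the terms of least valuation in $F_\lambda$ are those of the critical paths of $\lambda$. If there is only one, then $F_\lambda\ne0$. This proves (1).

\medskip
Assume now that $f$ is regular and well-spaced, with even stresses. Write $H_1(\Gamma,\ZZ^2)=\Sigma\oplus\Sigma'$, where $\Sigma=\ker A$, and put $q_e=t^{\ell_e}\bar q_e$. A basis of $\Sigma'$ gives equations that reduce to $\bar q^{A(\lambda)}=\pm1$, and their exponents form a basis of $R$.

The series $F_\lambda$ is linear in $\lambda$, so for the other equations we may use any basis of $\Sigma\otimes\QQ$. Filter this space by the length of the critical paths, and take an adapted basis. Let $p_r$ be the number of critical paths of length $r$. Reduction of $t^{-r}F_\lambda$ identifies the graded piece of level $r$ with a space $V_r$ of rational linear forms in the $p_r$ variables $\bar q^P$. By well-spacedness, $V_r$ contains no coordinate form. So its common kernel contains a point with all coordinates non-zero, and $\dim V_r\le p_r-1$.

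By regularity, the monomials $\bar q^{A(\lambda)}$ and $\bar q^{P-P_r}$ define a smooth surjection of tori. Hence the $2g$ reduced equations have a common solution in the torus, at which their differentials are independent. Hensel's lemma lifts it to $K$. This proves (2).

\medskip
Suppose also that $f$ is maximal. Since $|E|=3g-3+s$ and the lengths generate a group of rank at least $n-2$, the relations among them have rank at most $2g$. They include $R^+$, so
$$2g\ge\rk R^+=\rk R+\sum_r(p_r-1)\ge\rk R+\sum_r\dim V_r=2g .$$
Thus $\dim V_r=p_r-1$ for all $r$, and the kernel of $V_r$ is a line with non-zero coordinates. The equations $F_\lambda=0$ are therefore equivalent to equations $q^{P-P_r}=c+o(1)$ with $c\ne0$, one for each tie. Lemma \ref{count}, with $R'=R^+$, gives (3) once we know that every lift is birational.

At a non-flat vertex $v$, a lift reduces to a translate of $z^{\nu_{h_1}}(1-z)^{\nu_{h_2}}$. The normalization of the image of this map has at least three punctures, so by Riemann--Hurwitz the map is birational onto its image. Suppose that the lift factors through a cover $C\to C'$ of degree at least $2$. This cover has local degree $1$ at the Berkovich point $v$, so some other point $v'$ has the same image in $C'^{\,an}$. The reduction at $v'$ covers the same curve as the reduction at $v$, and this curve is not a translate of a subtorus. So $v'$ is a non-flat vertex, and its reduction is birational too. Hence $v'$ is a twin of $v$. Since some non-flat vertex has no twin, the lift is birational. \qed

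\subsection{Proof of Theorem \ref{genus1}}
Here $n=s$. Consider the $m$-fold covers of curves of genus $g'\le1$ with $s'\ge3$ ends, where $m\ge2$. By Riemann--Hurwitz they depend on at most
$$(s'+g'-1)+s-m(2g'-2+s')$$
parameters. This is less than $s$ unless $(g',s',m)=(0,3,2)$, which is excluded. So every lift of a maximal morphism is birational.

Let $c$ be the number of contracted edges, and let $o=\sum(n_v-3)$, the sum being over the vertices of genus $0$. If $\Gamma$ has a vertex of genus $1$, let $j$ be its valency; then $|E|=s-j-o$. Otherwise let $j$ be the dimension spanned by the slopes on the cycle; then $|E|=s-o$ and $\rk R=j$. In both cases the coordinates of the vertices generate a group of rank at most $s+2-j-o-c$. Maximality gives
$$j+o+c\le2 .$$
If equality holds, the non-contracted lengths satisfy no relations other than $\QQ R$.

\medskip
\emph{A genus $1$ vertex or a contracted cycle.} The inequality leaves only the following possibility. The vertex, or a contracted loop, is attached directly or through one contracted edge to the interior of a straight segment; the other vertices are trivalent; and equality holds. Define $\Gamma_0$ and the exits using the line of this segment. The non-contracted lengths are independent, so there is a single nearest exit, and two edges leave $\Gamma_0$ there.

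We use the necessary condition for lifting in genus $1$ \cite{Sp,Ka,RSW}: if a neighborhood of the genus $1$ part is mapped into a line, then at least three edges leave this line at the minimal distance. It fails here, so $\omega(f)=0$.

\medskip
\emph{A cycle with $j=2$.} Then $f$ is plain and has no stress. The order of $\tors(\ZZ^E/R)$ is the index of the lattice generated by the slopes on the cycle. Lemma \ref{count} gives (a).

\medskip
\emph{A cycle with $j=1$.} Then $o+c\le1$, and \eqref{period} consists of two equations. The one for $y$ reads $q^{A}=\text{const}+o(1)$, where $A$ generates $R$, is supported on the cycle, and has divisibility $\kappa$. The one for $x$ reads $U=1$, where $U(q,r)$ is the monodromy of $x$ around the cycle.

Suppose first that an exit lies on the cycle. It is then $4$-valent. Put the two half-edges of the cycle at $0$ and $\infty$, and the others at $1$ and $r$. Then $U(0,r)=r^{\pm a}$. The equation $r^a=1$ has $|a|-1$ solutions other than $1$, all simple. Lemma \ref{count} gives (d).

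Otherwise we argue as in Proposition \ref{stress}. Let $P$ run over the paths from the cycle to an exit that pass through no other exit. If all $q^P$ vanish, then $x$ is constant along the cycle and $U=1$. So $\log U$ lies in the ideal generated by the $q^P$.

On the sphere of the exit at the end of $P$, take a coordinate $z$ in which $P$ arrives at $\infty$. Let the other half-edges sit at points $z=\zeta_h$ and have horizontal slopes $a_h$. When only the $q_e$ with $e\in P$ are non-zero, we have $x=\prod(z-\zeta_h)^{a_h}$. The values of $1/z$ at the two half-edges of the cycle are then $O(q)$, and they differ by $q^P$ times a unit. Therefore
$$\log U=\sum_Pq^P\Big(c_P(r)\sum_ha_h\zeta_h+O(q)\Big),\qquad c_P(r)\neq0 .$$
Since $\sum a_h=0$, the sum $\sum a_h\zeta_h$ never vanishes if exactly two of the $a_h$ are non-zero. If three are non-zero, it vanishes at exactly one value of $r$, and this zero is simple.

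If $o=1$, the only relations among the lengths are those in $\QQ R$, so the nearest exit is unique. Its coefficient must vanish. This is case (c), and Lemma \ref{count} applies with $N=1$ and $R'=R$.

If $o=0$, no coefficient vanishes, so a lift requires at least two nearest exits. Three would force $\rk G_f<n$. With two, reached by paths $P$ and $P'$, the equation becomes $q^{P-P'}=\text{const}+o(1)$. The vector $P-P'$ is primitive and supported off the cycle. Lemma \ref{count}, with $R'=R+\ZZ(P-P')$, gives (b). \qed

\end{document}
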